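\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\title{A Short Proof of the Randomized Lower Bound\\ for Weighted Flow Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online minimization of total weighted flow time on one machine with preemption. Lindermayr (2026) recently proved that randomized algorithms cannot achieve a constant competitive ratio, even against an oblivious adversary. That proof alternates two operations on distributions of instances, amplification and averaging, and controls a capped measure of backlog along the way. We give a direct proof that needs no cap, no averaging operation, and no rescaling of weights. It uses one explicit random instance: the jobs are the nodes of a complete tree, they arrive in postorder, and the waiting times between them are independent. One short induction bounds the optimum and another bounds the algorithm. The same instance recovers the known quantitative bounds, and repeating it recovers the extensions to high probability and to nearly known inputs.
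\end{abstract}

\section{Introduction}

Weighted flow time measures how long jobs stay in a system, with more important jobs counting more. Jobs arrive one after another at a single machine that allows preemption. Job~$j$ appears at time~$r_j$, needs $p_j$ units of processing, and has weight~$w_j$. A schedule that finishes it at time~$C_j$ pays $w_j(C_j-r_j)$ for it. An online algorithm learns of a job only when it appears. Its competitive ratio is the worst-case ratio of its expected total cost to the optimal cost.

If all weights are equal, an online algorithm can be optimal~\cite{Sch68}. For general weights, write $W$, $P$, and $D$ for the ratio between the extreme values of weight, size, and density $w_j/p_j$, and write $n$ for the number of jobs. Work of Chekuri, Khanna, and Zhu~\cite{CKZ01}, Bansal and Dhamdhere~\cite{BD07}, and Azar and Touitou~\cite{AT18} led to the deterministic upper bound $O(\log\min\{P,D,W\})$.

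Bansal and Chan~\cite{BC09} ruled out a constant ratio for deterministic algorithms, using an adversary that watches the schedule. The randomized case, in which the input is fixed beforehand, stayed open until Lindermayr~\cite{Lin26} ruled out a constant ratio there as well. We know of no other proof of this result.

\subsection{Our Results}

We give a simpler proof of Lindermayr's theorem. Let $F_A(I)$ be the cost of algorithm~$A$ on instance~$I$, and let $\OPT(I)$ be the optimal cost.

\begin{theorem}[\cite{Lin26}]\label{thm:main}
For each $\rho\ge1$, there is a random instance~$I$ with finitely many outcomes such that $\E[F_A(I)]\ge\rho\cdot\E[\OPT(I)]$ holds for all deterministic online algorithms~$A$. Consequently, every randomized online algorithm has unbounded competitive ratio against an oblivious adversary.
\end{theorem}

The proof occupies Sections~\ref{sec:instance} and~\ref{sec:backlog}, and its only outside ingredient is Doob's maximal inequality. The simplification costs nothing asymptotically: Section~\ref{sec:extensions} derives the remaining results of~\cite{Lin26} from the same instance. Logarithms are binary.

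\begin{theorem}[\cite{Lin26}]\label{thm:quant}
Let $W,P,D,n\ge16$. On the instances whose weight ratio, size ratio, density ratio, and number of jobs are bounded by these four values, the competitive ratio of any randomized online algorithm is $\Omega(\min\{\log\log W,\log\log\log\min\{P,D,n\}\})$.
\end{theorem}

\begin{theorem}[\cite{Lin26}]\label{thm:ext}
For each $\eps>0$ there is a constant~$C$ such that, for each $\rho\ge1$, some random instance~$I$ with finitely many outcomes has the following properties.
\begin{enumerate}[(i)]
\item The sequence of sizes and weights in release order is deterministic and starts at time~$0$. The interarrival times are independent, and each lies in a fixed interval $[g,(1+\eps)g]$ with $g>0$.
\item Always $W\le2^{2^{C\rho}}$ and $P,D,n\le2^{2^{2^{C\rho}}}$.
\item Each deterministic online algorithm~$A$ has $\E[F_A(I)]\ge\rho\cdot\E[\OPT(I)]$, and $F_A(I)\ge\rho\cdot\OPT(I)$ holds with probability at least $1-2^{-2^\rho}$.
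\end{enumerate}
In particular, for each randomized algorithm there is an outcome of~$I$ on which it pays at least $\rho$ times the optimum with probability at least $1-2^{-2^\rho}$.
\end{theorem}

\subsection{Technical Overview}

As usual, it is enough to make the algorithm hold much more unfinished weight than necessary at one moment. A long stream of tiny jobs then makes this difference last.

\paragraph{A tree of jobs.}
The jobs are the nodes of a complete $k$-ary tree, and a node arrives after its descendants. After releasing a node~$v$, we draw a number $K\in\{1,\dots,k\}$. We then wait long enough to finish~$v$ and the subtrees of all but its first $K$ children. Alternatively, this time suffices to finish all descendants of~$v$ and leave~$v$ itself. The distribution of~$K$ is truncated geometric with a large mean~$\mu$, and $v$ weighs $\mu$ times as much as a child. So, counted in units of a child's weight, the choice is between paying~$K$ and paying~$\mu$.

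\paragraph{The optimum.}
An offline schedule knows~$K$ and leaves~$v$ whenever $K=k$, which is far above~$\mu$. This event is rare, but the savings compound over the levels of the tree. In the end, the expected unfinished weight is an arbitrarily small fraction of the root's weight.

\paragraph{The algorithm.}
Before it learns~$K$, an online algorithm must commit to a number~$b$. It keeps the backlog of the first $\min\{K,b\}$ children, and if $K>b$ it also keeps~$v$. If each child had a backlog of one unit, it would pay $\min\{K,b\}+\mu\bone_{\{K>b\}}$. By memorylessness, this has mean at least~$\mu$ for every~$b$. The children's backlogs do fluctuate, and $b$ may depend on them. However, the fluctuations of all prefix sums are of order~$\sqrt k$, which is negligible next to~$\mu$. The algorithm is therefore left with half the root's weight in expectation.

\paragraph{Comparison with the earlier proofs.}
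Shrinking time scales, a heavy job that follows a sequence of subinstances, counting only jobs that are far from completion, and the final stream are all present in~\cite{BC09}. From~\cite{Lin26} we take the geometric choice of the waiting time after the heavy job, the resulting threshold behavior of the algorithm, and the use of second moments against an algorithm that adapts to earlier subinstances.

In~\cite{Lin26}, the variable~$K$ has mean below~$2$. The exchange between the heavy job and the subinstances then requires a cap on each backlog. Every amplification raises that cap, a separate averaging construction lowers it again, and both rescale the weights. We instead make the mean of~$K$ large and track the payment above, which depends only on $K$ and~$b$ and is thus bounded uniformly over all levels. The cap and the averaging construction disappear, and one application of Doob's inequality takes their place. In addition, the timestamps of a depth-first search give all sizes in closed form. This lets us analyze a single run of the algorithm, without simulating it on rescaled subinstances.

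\subsection{Further Related Work}

The use of a stream to turn a momentary gap into a gap in flow time goes back at least to~\cite{MPT94}; see~\cite{BLMP06} for the weighted case. Our offline schedule leaves a cut of a Galton--Watson tree unfinished. That such cuts become cheap under critical weights is a known phenomenon in the theory of random fractals~\cite{Fal87,Gra87}. We prove the elementary case that we need.

\section{Preliminaries}

We use the model of~\cite{Lin26}. An instance is a finite set of jobs. A schedule may idle or divide the unit speed of the machine among released jobs. A job is \emph{active} from its release until its completion, so the cost of a schedule is the time integral of the total \emph{active weight}. A deterministic algorithm is \emph{online} if its schedule before time~$t$ is a function of the jobs released before~$t$. A randomized algorithm is a distribution over deterministic ones.

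Suppose that a random instance with finitely many outcomes satisfies $\E[F_A(I)]\ge\rho\cdot\E[\OPT(I)]$ for all deterministic~$A$. Averaging over~$A$ shows that any randomized algorithm has expected cost at least $\rho\cdot\OPT(I)$ on some outcome~$I$. This is Yao's principle~\cite{Yao77}.

Doob's inequality~\cite{Doo53} states that a square-integrable martingale $M_0,\dots,M_k$ satisfies $\E[\max_iM_i^2]\le4\E[M_k^2]$. We need the following consequence.

\begin{lemma}\label{lem:doob}
If $Y_1,\dots,Y_k\in[0,c]$ satisfy $\E[Y_\ell\mid Y_1,\dots,Y_{\ell-1}]\ge1$ for all~$\ell$, then
\[
  \E\Bigl[\max_{0\le i\le k}\sum_{\ell\le i}(1-Y_\ell)\Bigr]\le c\sqrt k\,.
\]
\end{lemma}

\begin{proof}
The sums $M_i=\sum_{\ell\le i}(\E[Y_\ell\mid Y_1,\dots,Y_{\ell-1}]-Y_\ell)$ form a martingale and dominate the sums in the statement. The increments are orthogonal with variance at most $c^2/4$, so $\E[M_k^2]\le kc^2/4$. Now apply the inequalities of Doob and Cauchy--Schwarz.
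\end{proof}

\section{A Hard Random Instance}\label{sec:instance}

Fix integers $R\ge4$ and $\beta\ge10$. The lower bound will be $R/8$, and the reader may take $\beta=10$ until Section~\ref{sec:repeat}. Put
\[
  N=4^R,\qquad k=(12R^2N)^2,\qquad q=1-R/k\,.
\]
Let $K\in\{1,\dots,k\}$ have the distribution $\Pr[K\ge i]=q^{i-1}$, and let $\mu=\E[K]=(1-q^k)k/R$. Since $4^{-x}\le1-x\le e^{-x}$ for $0\le x\le1/2$, we have $4^{-R}\le q^k\le1/2$. Hence
\begin{equation}\label{eq:par}
  R\le\frac k{2R}\le\mu\le\frac kR
  \qquad\text{and}\qquad
  \pi:=\Pr[K=k]\ge\frac1N\,.
\end{equation}
Moreover, every $b\in\{0,\dots,k\}$ satisfies
\begin{equation}\label{eq:fair}
  \E[\min\{K,b\}]+\mu\Pr[K>b]\ge\mu\,.
\end{equation}
This is clear for $b=k$. For $b<k$ it follows from $\mu-\E[\min\{K,b\}]=\sum_{i=b+1}^kq^{i-1}\le q^b\mu$.

\paragraph{Tree jobs.}
Take the complete $k$-ary tree of height~$N$, and let $m$ be its number of nodes. Node~$v$ has height $h(v)$, with leaves at height~$0$, and the children of an inner node~$v$ are $v_1,\dots,v_k$. Run a depth-first search that visits children in this order, and number the events of entering and leaving nodes by $1,\dots,2m$. Node~$v$ receives two numbers $\tin(v)<\tout(v)$. It becomes a job with
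\[
  \text{weight }w_v=\mu^{h(v)},\qquad
  \text{size }p_v=\beta^{-\tin(v)},\qquad
  \text{and \emph{threshold} }s_v=\beta^{-\tout(v)}\,.
\]
Draw an independent copy $K_v$ of~$K$ for each inner node~$v$. Release the jobs in order of increasing $\tout(v)$, starting at time~$0$. If $v$ is released at~$r_v$, the next job is released at
\[
  t_v=r_v+
  \begin{cases}
    p_v/2&\text{if $v$ is a leaf,}\\
    p_v+s_{v_{K_v}}/9&\text{otherwise.}
  \end{cases}
\]
The root is the last tree job, and we set $T=t_{\mathrm{root}}$. Whenever an inner node~$v$ is fixed, we abbreviate $s_{v_\ell}$ to~$s_\ell$.

\begin{observation}\label{obs:scales}
The tree jobs have total size at most $1/9$, and $T\le2/9$. For each inner node~$v$ and each $\ell\in\{1,\dots,k\}$:
\begin{enumerate}[(a)]
\item $p_v/\beta^2\ge s_1>s_2>\dots>s_k=\beta s_v$.
\item The proper descendants of~$v$ have total size at most $p_v/9$, and the subtrees of $v_{\ell+1},\dots,v_k$ have total size at most $s_\ell/9$.
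\item $r_v-t_{v_\ell}\le2s_\ell/9$.
\end{enumerate}
\end{observation}

\begin{proof}
Part~(a) is immediate from the numbering, and it implies $t_u-r_u\le2p_u$ for all nodes~$u$. The nodes with $\tin(u)>i$ have total size at most $\sum_{j>i}\beta^{-j}\le\beta^{-i}/9$. The choices $i=0$, $i=\tin(v)$, and $i=\tout(v_\ell)$ give the three size bounds. The two time bounds follow because $T$ is the sum of $t_u-r_u$ over the whole tree, and $r_v-t_{v_\ell}$ is the same sum over the subtrees of $v_{\ell+1},\dots,v_k$.
\end{proof}

\paragraph{Flooding.}
Let $L$ be the total weight of the tree jobs, rounded up to an integer, and let $d=s_{\mathrm{root}}/L$. At each of the times $T,T+d,\dots,T+L-d$, release a \emph{stream job} of size~$d$ and weight~$1$. Note that $L/d=L^2\beta^{2m}$ is an integer. The tree jobs and the stream jobs form our random instance~$I$.

Let $w^*$ be the least weight of tree jobs that a schedule can leave unfinished at time~$T$. Given a deterministic online algorithm~$A$, define the \emph{backlog} of a node~$v$ as
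\[
  X_v=\text{total weight of the jobs in the subtree of~$v$ with remaining size at least $s_v$ at time~$t_v$}
\]
in the schedule of~$A$, and let $X=X_{\mathrm{root}}$. The next lemma is the standard stream argument, close to its form in~\cite{Lin26}.

\begin{lemma}[Flooding]\label{lem:flood}
The active weight of~$A$ is at least~$X$ throughout $[T,T+L)$, so $F_A(I)\ge LX$. Some schedule finishes all of~$I$ by time $T+L+1$ at cost at most $L(w^*+2)$.
\end{lemma}

\begin{proof}
Let $t\in[T,T+L)$. If $A$ spends less than $s_{\mathrm{root}}$ on tree jobs during $[T,t)$, all jobs counted by~$X$ are active at~$t$. Otherwise, since the stream jobs released by~$t$ have total size above $t-T$, more than $s_{\mathrm{root}}=Ld$ of their work is pending. Then more than $L\ge X$ stream jobs are active.

For the second claim, leave weight~$w^*$ at time~$T$, run each stream job on arrival, and finish the tree jobs last. The active weight is at most $w^*+1$ during the stream. Outside the stream it is at most~$L$, for a total time of at most $2/9+1/9$.
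\end{proof}

The heart of the matter is that $X$ is much larger than~$w^*$ on average.

\begin{theorem}\label{thm:gap}
We have $\E[w^*]\le2\mu^N/R$, and $\E[X]\ge\mu^N/2$ for all deterministic online algorithms.
\end{theorem}

We prove this in the next section, after noting that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\lceil8\rho\rceil$. By Lemma~\ref{lem:flood}, Theorem~\ref{thm:gap}, and $\mu^N\ge R$,
\[
  \E[F_A(I)]\ge\frac{L\mu^N}2
  \qquad\text{and}\qquad
  \E[\OPT(I)]\le L\Bigl(\frac{2\mu^N}R+2\Bigr)\le\frac{4L\mu^N}R\,.
\]
The ratio is at least $R/8\ge\rho$. Yao's principle gives the claim about randomized algorithms.
\end{proof}

\section{Bounding the Unfinished Weight}\label{sec:backlog}

The two halves of Theorem~\ref{thm:gap} are independent of each other. They are Lemmas~\ref{lem:offline} and~\ref{lem:online}.

\subsection{The Optimum}

\begin{lemma}\label{lem:offline}
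$\E[w^*]\le2\mu^N/R$.
\end{lemma}

\begin{proof}
Define $O_v=w_v$ if $v$ is a leaf or $K_v=k$, and $O_v=\sum_{\ell\le K_v}O_{v_\ell}$ otherwise. The \emph{window} of~$v$ runs from the first release in its subtree to~$t_v$. We claim that the subtree can be scheduled within this window so that weight at most~$O_v$ stays unfinished. This is trivial for a leaf. For an inner node, use the children's schedules in their windows, which are disjoint and end by~$r_v$. Then use $[r_v,t_v)$ as follows. If $K_v=k$, finish all proper descendants of~$v$. If $K_v<k$, finish~$v$ and the subtrees of $v_{K_v+1},\dots,v_k$. In both cases the time suffices by Observation~\ref{obs:scales}(b). Thus $w^*\le O_{\mathrm{root}}$.

Let $o_h=\E[O_v]/\mu^h$ for a node~$v$ of height~$h$, so that $o_0=1$. Since $K_v$ is independent of the $O_{v_\ell}$, and $\E[K\bone_{\{K<k\}}]=\mu-\pi k\ge0$, we get from~\eqref{eq:par} that
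\[
  o_{h+1}=\pi+\Bigl(1-\frac{\pi k}\mu\Bigr)o_h\le\pi+(1-\pi R)\,o_h\,.
\]
By induction, $o_h\le1/R+(1-\pi R)^h$. As $\pi N\ge1$, this gives $o_N\le1/R+e^{-R}\le2/R$.
\end{proof}

\subsection{The Algorithm}

Fix a deterministic online algorithm. For an inner node~$v$, let $x_v$ be the remaining size of~$v$ at time $r_v+p_v$, and let $b_v\in\{0,\dots,k\}$ be the number of indices~$\ell$ with $x_v<s_\ell/3$. Since the $s_\ell$ decrease, this inequality holds exactly for $\ell\le b_v$.

\begin{lemma}\label{lem:dilemma}
Each leaf has $X_v=1$, and each inner node has
\[
  X_v\ge w_v\bone_{\{K_v>b_v\}}+\sum_{\ell\le\min\{K_v,b_v\}}X_{v_\ell}\,.
\]
\end{lemma}

\begin{proof}
A leaf has remaining size at least $p_v/2\ge s_v$ at~$t_v$. Let $v$ be an inner node. If $K_v>b_v$, then $x_v\ge s_{K_v}/3$. So $v$ has remaining size at least $s_{K_v}/3-s_{K_v}/9\ge s_v$ at~$t_v$, and it counts toward~$X_v$.

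Now let $\ell\le\min\{K_v,b_v\}$. A job counted by $X_{v_\ell}$ has remaining size at least~$s_\ell$ at time $t_{v_\ell}$. After that it receives
\begin{itemize}[nosep]
\item at most $2s_\ell/9$ until $r_v$, by Observation~\ref{obs:scales}(c);
\item at most $x_v<s_\ell/3$ during $[r_v,r_v+p_v)$, because $v$ receives $p_v-x_v$ in this interval;
\item at most $s_{K_v}/9\le s_\ell/9$ during $[r_v+p_v,t_v)$.
\end{itemize}
At least $s_\ell/3\ge s_v$ remains, so this job also counts toward~$X_v$.
\end{proof}

\begin{lemma}\label{lem:online}
$\E[X]\ge\mu^N/2$.
\end{lemma}

\begin{proof}
Let $Y_v=1$ for a leaf. For an inner node let
\[
  Y_v=\bone_{\{K_v>b_v\}}+\frac{\min\{K_v,b_v\}}\mu\,,
\]
which is the lower bound on $X_v/w_v$ that we would get if each child's backlog equaled its weight. By~\eqref{eq:par}, $0\le Y_v\le1+2R\le3R$.

Call the variables $K_u$ of the nodes~$u$ released before~$v$ the \emph{past} of~$v$. The past fixes $r_v$ and all jobs released before~$t_v$. For an inner node we have $r_v+p_v<t_v$, so the past fixes~$b_v$, as the algorithm is online. Together with~$K_v$ it also fixes $X_v$ and~$Y_v$. Since $K_v$ is independent of the past, \eqref{eq:fair} gives
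\begin{equation}\label{eq:mean}
  \E[Y_v\mid\text{past of }v]\ge1\,,
\end{equation}
and this holds trivially for leaves.

We show by induction on the height that the shortfall $Z_v=\max\{0,\,Y_v-X_v/w_v\}$ satisfies
\begin{equation}\label{eq:short}
  \E[Z_v]\le\frac{h(v)}{2N}\,.
\end{equation}
For a leaf, $Z_v=0$. For an inner node, Lemma~\ref{lem:dilemma} and $w_v=\mu w_{v_\ell}$ give
\[
  \mu\Bigl(Y_v-\frac{X_v}{w_v}\Bigr)
  \le\sum_{\ell\le\min\{K_v,b_v\}}\Bigl(1-\frac{X_{v_\ell}}{w_{v_\ell}}\Bigr)
  \le\max_{0\le i\le k}\sum_{\ell\le i}(1-Y_{v_\ell})+\sum_{\ell\le K_v}Z_{v_\ell}\,.
\]
The right side is nonnegative, so it also bounds $\mu Z_v$. The past of~$v_\ell$ fixes $Y_{v_1},\dots,Y_{v_{\ell-1}}$. By~\eqref{eq:mean} and Lemma~\ref{lem:doob}, the maximum therefore has expectation at most $3R\sqrt k$. The past of~$v$ fixes all $Z_{v_\ell}$, so they are independent of~$K_v$. By induction, the last sum has expectation at most $\mu(h(v)-1)/(2N)$. Since
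\[
  \frac{3R\sqrt k}\mu\le\frac{6R^2}{\sqrt k}=\frac1{2N}\,,
\]
we obtain~\eqref{eq:short}. At the root, $\E[X]/\mu^N\ge\E[Y_{\mathrm{root}}]-\E[Z_{\mathrm{root}}]\ge1/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:gap}, and hence of Theorem~\ref{thm:main}.

\section{Quantitative Bounds and Extensions}\label{sec:extensions}

\subsection{Parameter Bounds}

The weights of~$I$ lie in $[1,k^N]$, and $m\le k^{N+1}$ and $L\le mk^N$. The sizes lie in $[d,1]$, so $P\le L\beta^{2m}$. Also $D\le WP$ and $n=m+L^2\beta^{2m}$. Since $N=4^R$ and $\log k=O(R)$, for fixed~$\beta$ we have
\begin{equation}\label{eq:size}
  W,m,L\le2^{2^{O(R)}}
  \qquad\text{and}\qquad
  P,D,n\le2^{2^{2^{O(R)}}}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $\beta=10$ and $R=\lceil8\rho\rceil$. By~\eqref{eq:size}, there is an absolute constant~$C$ such that, for all $\rho\ge1$, the instance has weight ratio at most $2^{2^{C\rho}}$ and its other three parameters are at most $2^{2^{2^{C\rho}}}$. Given the four bounds of the theorem, let $\rho=\min\{\log\log W,\log\log\log\min\{P,D,n\}\}/C$. If $\rho\ge1$, all outcomes of the instance respect these bounds, and the competitive ratio is at least~$\rho$ by the proof of Theorem~\ref{thm:main}. If $\rho<1$, use that every competitive ratio is at least~$1$.
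\end{proof}

\subsection{High Probability and Nearly Known Instances}\label{sec:repeat}

We use the Azuma--Hoeffding inequality~\cite{Hoe63,Azu67} in the following form. If $U_1,\dots,U_r\in[0,L]$ satisfy $\E[U_i\mid U_1,\dots,U_{i-1}]\ge a$ for all~$i$, then $\Pr[\sum_iU_i<r(a-1)]\le e^{-r/(2L^2)}$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Choose $\beta\ge10$ with $\beta^{-2}\le\eps$, and let $R=\lceil20\rho\rceil$ and $r=4L^2\lceil2^\rho\rceil$. Present $r$ independent copies of the instance from Section~\ref{sec:instance}, each starting one time unit after the previous stream ends. Call the result~$I$.

The only random interarrival times are those after inner nodes. The one after~$v$ depends only on~$K_v$, and it lies in $[p_v,(1+\eps)p_v]$ by Observation~\ref{obs:scales}(a). This proves~(i). Repetition leaves $W$, $P$, and $D$ unchanged and multiplies~$n$ by~$r$, so (ii) follows from~\eqref{eq:size}.

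Let $X^{(i)},w^*_i\in[0,L]$ be the values of $X$ and $w^*$ for copy~$i$. Once the earlier copies are fixed, the processing that $A$ gives to copy~$i$ defines an online algorithm for that copy. By Theorem~\ref{thm:gap}, $X^{(i)}$ has conditional mean at least $\mu^N/2$, and the independent variables $w^*_i$ have mean at most $2\mu^N/R$. Lemma~\ref{lem:flood}, applied to each copy, gives
\[
  F_A(I)\ge L\sum_iX^{(i)}
  \qquad\text{and}\qquad
  \OPT(I)\le L\sum_i(w^*_i+2)\,.
\]
The ratio of the expectations is thus at least $R/8\ge\rho$, as before. Now apply the Azuma--Hoeffding inequality to the $X^{(i)}$ and to the $L-w^*_i$. Except with probability $2e^{-2\cdot2^\rho}\le2^{-2^\rho}$, we have
\[
  F_A(I)\ge rL\Bigl(\frac{\mu^N}2-1\Bigr)\ge\frac{rL\mu^N}4
  \qquad\text{and}\qquad
  \OPT(I)\le rL\Bigl(\frac{2\mu^N}R+3\Bigr)\le\frac{5rL\mu^N}R\,.
\]
The ratio is then at least $R/20\ge\rho$, which proves~(iii). The last claim follows by averaging over the algorithm's random choices and selecting an outcome of~$I$.
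\end{proof}

\section*{AI Declaration}

The proof and the text of this paper were produced by an AI model, Claude. They have not been refereed or formally verified.

\end{document}
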